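\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Iterated Browder--Livesay invariants and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

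\begin{document}

\begin{abstract}
Jimenez, Muranov and Repov\v s identified the filtration of the surgery spectral sequence with the surgery spectra of stratified manifolds. They deduced that the surgery obstruction of a normal map of closed manifolds lifts to every term of this filtration. We prove the converse for every Farrell--Jones group with a torsion-free subgroup of index $2$ and finite cohomological dimension $d$. An element of the Wall group is then realized by closed manifolds if and only if its first $d+1$ Browder--Livesay invariants vanish. The number $d+1$ is optimal for every $d$, so that nontrivial invariants of every order exist. We also prove that the converse fails when the quotient $\Z/2$ is replaced by any larger finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a finitely presented group with an orientation character $w$. We write $L_n(B)=L^s_n(B,w)$, with $n$ taken mod $4$. An element of $L_n(B)$ is \emph{realizable} if it is the obstruction of a degree one normal map of closed topological manifolds, of some dimension $\ge5$ congruent to $n$, whose target has fundamental group $B$ and orientation character $w$. The closed manifold surgery problem asks for the set $C_n(B)$ of realizable elements. By a theorem of Hambleton \cite{Ha2} this set is the image of the periodic assembly map
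\begin{equation}\label{ass}
\alpha\colon H_n(K(B,1);\LL(1)^w)\to L_n(B).
\end{equation}
For finite groups the image is studied in \cite{HMTW} and \cite{HU}.

Obstructions to realizability come from one-sided submanifolds. Let $A\subset B$ be the kernel of a nontrivial character $\chi\colon B\to\{\pm1\}$. The Browder--Livesay groups fit in an exact sequence
\begin{equation}\label{LN}
LN_{n-1}(A\to B)\to L_{n-1}(B,w\chi)\xrightarrow{\ t\ }L_n(A\to B,w)\to LN_{n-2}(A\to B),
\end{equation}
where $t$ is the transfer of the interval bundle of $\chi$ (see \cite[\S\S11, 12C]{Wa1} and \cite{Ra1}). Let $\iota\colon L_n(B)\to L_n(A\to B)$ be the natural map. The Browder--Livesay invariant of $x$ is the image of $\iota x$ in $LN_{n-2}(A\to B)$. Cappell and Shaneson \cite{CS} showed that it vanishes on $C_n(B)$. When it vanishes we have $\iota x=tx_1$, and the test can be applied to $x_1$. Hambleton \cite{Ha1} introduced the resulting second invariant in his solution of the projective problem for finite groups. The invariants of higher order are due to Kharshiladze (see \cite{Kh1}, \cite{Kh2} and \cite{CMSH}), and they led to the spectral sequence of Hambleton and Kharshiladze \cite{HK}.

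Jimenez, Muranov and Repov\v s \cite{JMR} attached to a sequence $\mathcal A=(A_1,A_2,\dots)$ of subgroups of index $2$ a filtration
\begin{equation}\label{tower}
\cdots\to\Sigma^2\LL M^2(\mathcal A)\to\Sigma\LL M^1(\mathcal A)\to\LL M^0(\mathcal A)=\LL(B).
\end{equation}
Its terms are the Browder--Quinn spectra of manifolds filtered by one-sided submanifolds, and for a constant sequence it is the filtration of \cite{HK}. Let $\phi_j\colon LM^j_{n-j}(\mathcal A)\to L_n(B)$ be the induced map. An element lies in $\im\phi_j$ exactly when its first $j$ invariants vanish. Theorem 4.4 of \cite{JMR} states that
\begin{equation}\label{incl}
C_n(B)\subset\im\phi_j\qquad\text{for all $\mathcal A$ and all $j$.}
\end{equation}
This leaves open when the invariants are complete, and how many of them are needed. Hegenbarth, Muranov and Repov\v s remarked at the end of \cite{HMR} that they knew no example with a nontrivial third invariant. We know of no earlier converse to \eqref{incl} for a general class of infinite groups with torsion.

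Suppose that $B$ satisfies the Farrell--Jones conjectures, and that $A$ is a torsion-free subgroup of index $2$ with $\cd A=d<\infty$. We prove in Theorem \ref{main} that, for the constant sequence $(A,A,\dots)$ and all $n$ and $w$,
\begin{equation}\label{eq}
C_n(B)=\im\phi_{d+1}.
\end{equation}
This applies, for example, to the extension defined by any isometric involution of a closed nonpositively curved manifold. Theorem \ref{sharp} shows, for every $d\ge 0$, that $d+1$ cannot be replaced by $d$. In particular it gives nontrivial invariants of every order.

The invariants vanish on all elements induced from the intersection of the subgroups of index $2$. The natural general conjecture is therefore that they are complete whenever this intersection is torsion-free. We disprove it in Theorem \ref{counter}, with a CAT(0) group in which the intersection has index $4$. As a consequence, the converse of \eqref{incl} holds for all Farrell--Jones extensions of a finite group $G$ by torsion-free groups of finite dimension if and only if $|G|\le2$ (Corollary \ref{dich}). We do not decide whether the converse survives when $d=\infty$.

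In Section 2 we show that an element of $\im\phi_j$ becomes divisible by $\theta^j$ in the cofibre of assembly. The operator $\theta$ is an algebraic form of the suspension of homotopy projective spaces \cite[\S14D]{Wa1}. As in the work of Connolly, Davis and Khan \cite{CDK}, the cofibre is built from the involutions and the infinite dihedral subgroups of $B$. These two parts are treated in Sections 3 and 4. The use of induction and transfer of odd index in Section 4 is modelled on the Verschiebung and Frobenius operators on $\UNil$ (see \cite{CK} and \cite{CD}). Section 5 contains the main theorem and the examples.

\section{Preliminaries and technical results}

We use the $4$-periodic surgery spectra of Quinn and Ranicki (see \cite{Qu}, \cite[\S17A]{Wa1} and \cite{Ra2}). The spectrum $\LL(K,v)$ is a homotopy invariant functor of a space $K$ with an orientation character $v$. Its homotopy groups are the Wall groups of the fundamental groupoid. A bundle over $K$ with compact manifold fibre has a transfer, defined by pulling back surgery problems. Transfers are natural under base change, and a composite of transfers is the transfer of the composite bundle. The only fibres we need are finite sets and intervals.

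Let $A_i=\ker\chi_i$ and $w_i=w\chi_1\cdots\chi_i$. By \cite[(4.5), (4.6)]{JMR}, the spectrum $\Sigma^j\LL M^j(\mathcal A)$ is the homotopy limit of
\[
\LL(B,w_0)\xrightarrow{\iota}\LL(A_1\to B,w_0)\xleftarrow{t}\Sigma\LL(B,w_1)\xrightarrow{\iota}\cdots\xleftarrow{t}\Sigma^j\LL(B,w_j).
\]

\begin{proposition}\label{chain}
An element $x\in L_n(B)$ lies in $\im\phi_j$ if and only if there are $x_i\in L_{n-i}(B,w_i)$ with $x_0=x$ and $\iota x_{i-1}=tx_i$ for $1\le i\le j$.
\end{proposition}

\begin{proof}
A homotopy group of a homotopy pullback maps onto the group of compatible pairs. Now use induction on $j$.
\end{proof}

\begin{proposition}[Hambleton]\label{closed}
The set $C_n(B)$ is the image of the map \eqref{ass}.
\end{proposition}

\begin{proof}
By \cite[Theorem B]{Ha2} the image is the subgroup generated by $C_n(B)$. To realize a sum or a difference, equalize the dimensions by products with $\mathbb CP^2$ and take the disjoint union with suitable orientations. Then perform $0$- and $1$-surgeries on the target to make its fundamental group $B$. These steps preserve the obstruction \cite[\S13B]{Wa1}.
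\end{proof}

By a \emph{Farrell--Jones group} we mean a group satisfying the $K$- and $L$-theoretic Farrell--Jones conjectures with coefficients in additive categories. This class is closed under subgroups and contains the CAT(0) groups (see \cite{BL}, \cite{We} and \cite{Lu}). Until the end of Section 4 we assume that
\begin{equation}\label{hyp}
\text{$B$ is a Farrell--Jones group,}\quad [B:A]=2,\quad \cd A=d<\infty .
\end{equation}
In particular $A=\ker\chi$ is torsion-free, and $\chi(\tau)=-1$ for every involution $\tau\in B$.

For a space $K$ over $K(B,1)$ let $\widetilde K$ be the double cover defined by $\chi$, and put
\[
\bL(K)=\LL(K,w)\vee\LL(K,w\chi).
\]
The assembly map gives a natural cofibration
\begin{equation}\label{cof}
\bH(K)\xrightarrow{\ \alpha\ }\bL(K)\to\bS(K)\xrightarrow{\ \partial\ }\Sigma\bH(K),
\end{equation}
where $\bH(K)$ is the homology spectrum of $K$ with twisted coefficients in $\LL(1)$. We denote by $\bar x$ the image in $\bS$ of a class $x$ of $\bL$. A superscript $v\in\{w,w\chi\}$ singles out one wedge summand. Assembly is natural for transformations of homotopy functors \cite{WW}, so transfers act on all of \eqref{cof}. For $\bE=\bH,\bL,\bS$ we thus have compatible natural maps
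\[
\bE(K)\xrightarrow{\ \iota\ }\bE(K,\widetilde K)\xleftarrow{\ t\ }\Sigma\bE(K),
\]
and $t$ interchanges the two summands. For $\bE=\bH$ the map $t$ is an equivalence, the Thom isomorphism, and we put $e=t^{-1}\iota$.

For $G\subset B$ write $\bE(G)=\bE(EB/G)$ and $S_*(G)=\pi_*\bS(G)$. Then $\bE$ is a functor on the orbit category of $B$. It defines a homology theory $H^B_*(-;\bE)$ on $B$-complexes \cite{DL}; see \cite{CDK} for the comparison of the assembly maps. Note that $H^B_*(X;\bH)=\pi_*\bH(EB\times_BX)$.

\begin{lemma}\label{FJ}
The spectrum $\bS(G)$ is contractible for torsion-free $G\subset B$. The spectrum $\bS(B)$ is the homotopy colimit of $\bS$ over the orbits with virtually cyclic stabilizers.
\end{lemma}

\begin{proof}
A virtually cyclic subgroup $V$ of $B$ is isomorphic to $1$, $\Z/2$, $\Z$, $\Z\times\Z/2$ or $D_\infty$. In each case $\Wh(V\times\Z^k)=0$ for all $k$ (see \cite[\S1]{CDK}). By the $K$-theoretic conjecture, $\Wh(G)$, $\widetilde K_0(\Z G)$ and the negative $K$-groups vanish for all $G\subset B$. Hence $L^s$ agrees with $L^{\langle-\infty\rangle}$, and the $L$-theoretic conjecture gives the second assertion for every subgroup of $B$. The first follows, since $\bS(1)$ and $\bS(\Z)$ are contractible \cite{Sh}.
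\end{proof}

By Lemma \ref{FJ} the map $\iota$ is an equivalence for $\bE=\bS$ on every orbit. We obtain a natural transformation of functors on the orbit category
\[
\theta=\iota^{-1}t\colon\Sigma\bS\to\bS .
\]
Since $\partial$ commutes with $\iota$ and $t$ up to sign,
\begin{equation}\label{edt}
e\,\partial\,\theta=\pm\partial
\end{equation}
on the homology of every $B$-complex. Proposition \ref{chain} gives, for the constant sequence,
\begin{equation}\label{div}
x\in\im\phi_j\quad\Longrightarrow\quad\bar x\in\theta^jS_{n-j}(B).
\end{equation}

We need one homological estimate. Let $Q$ be a group with a torsion-free subgroup $C$ of index at most $2$, and let $\cd C\le c$. Serre's construction gives a finite-dimensional classifying space $Y$ for proper actions of $Q$ \cite[Chapter VIII]{Br}. Its singular set $Y^s$ is the disjoint union of the contractible sets $Y^\tau$, where $\tau$ runs through the set $J$ of involutions of $Q$. For a $Q$-module $M$ let $h_s(Q;M)$ be the homology of $C_*(Y,Y^s)\otimes_QM$. There is an exact sequence
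\begin{equation}\label{les}
H_s(Q;\Z[J]\otimes M)\to H_s(Q;M)\to h_s(Q;M)\to H_{s-1}(Q;\Z[J]\otimes M).
\end{equation}
The same holds for the groups $h_s(C;M)$ obtained by tensoring over $C$.

\begin{lemma}\label{hom}
We have $h_s(Q;M)=0$ for $s>c+1$ and all $M$. If $[Q:C]=2$, and $M$ is $\Z/2$ or is $\Z$ with any action, then also $h_{c+1}(Q;M)=0$.
\end{lemma}

\begin{proof}
The complex $C_*(Y,Y^s)$ is free and finite-dimensional. If $h_{s+1}(Q;-)=0$, then $h_s(Q;-)$ is left exact. The embedding $M\subset\Z Q\otimes_CM$ then gives $h_s(Q;M)\subset h_s(C;M)$. The last group vanishes for $s>c+1$, by \eqref{les} for $C$. Descending induction proves the first assertion.

For the second, $Q/C$ acts on $X=Y/C$ with fixed set $F=Y^s/C$. The Smith sequence \cite[III.3]{Bre} contains
\[
h_{s+1}(Q;\Z/2)\to h_s(Q;\Z/2)\oplus H_s(F;\Z/2)\to H_s(X;\Z/2).
\]
The last term vanishes for $s>c$, so $h_s(Q;\Z/2)=0$ for $s>c$ by descending induction. If $M$ is infinite cyclic, it follows that $h_{c+1}(Q;M)$ is $2$-divisible. On the other hand,
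\[
h_{c+1}(Q;M)\subset h_{c+1}(C;M)\subset H_c(C;\Z[J]\otimes M).
\]
A projective resolution of length $c$ embeds the last group in a free abelian group. Hence $h_{c+1}(Q;M)=0$.
\end{proof}

\section{Fixed points of involutions}

From now on $Y$ is a finite-dimensional classifying space for proper actions of $B$. Put $Y_\tau=B\cdot Y^\tau$. As $\bS(1)$ is contractible,
\begin{equation}\label{loc}
H^B_*(Y;\bS)=H^B_*(Y^s;\bS)=\bigoplus_{(\tau),\,v}H^B_*(Y_\tau;\bS^v),
\end{equation}
where $(\tau)$ runs through the conjugacy classes of involutions. The operator $\theta$ maps the summand $(\tau,v)$ to the summand $(\tau,v\chi)$.

\begin{lemma}\label{minus}
If $v(\tau)=-1$, then the map $H^B_*(Y_\tau;\bL^v)\to H^B_*(Y_\tau;\bS^v)$ is zero.
\end{lemma}

\begin{proof}
The centralizer of $\tau$ is $C'\times\langle\tau\rangle$, where $C'$ is the kernel of $v$ on it. The group $C'$ acts freely on $Y^\tau$. The functors $\bH^v$ and $\bL^v$ depend only on a space and its orientation cover. Hence, compatibly with assembly,
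\[
H^B_*(Y_\tau;\bE^v)=\pi_*\bigl((Y^\tau/C')_+\wedge\bE^v(\langle\tau\rangle)\bigr),\qquad\bE=\bH,\bL .
\]
So it suffices to find a right homotopy inverse to $\alpha\colon\bH^v(\langle\tau\rangle)\to\bL^v(\langle\tau\rangle)$.

The homotopy groups of the target are $0$ in odd degrees and $\Z/2$ in even degrees. They are generated by the Kervaire element $\kappa\in L_2(1)$ and by $\R P^2\times\kappa$, up to periodicity \cite[\S\S13A, 13B]{Wa1}. Both generators come from elements of order $2$ in the source, since $2\kappa=0$.

The source is the smash product of $\LL(1)$ with the Thom spectrum $\Sigma^{-1}\R P^\infty$ \cite[\S2]{Ha2}, which is $2$-local. The spectrum $\LL(1)_{(2)}$ is a wedge of Eilenberg--MacLane spectra \cite{TW}, and therefore so is the source. The chosen elements of order $2$ thus define a map $\bigvee_{i\in\Z}\Sigma^{2i}H\Z/2\to\bH^v(\langle\tau\rangle)$. Its composite with $\alpha$ is an isomorphism on homotopy groups, hence an equivalence.
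\end{proof}

\begin{proposition}\label{fin}
Let $x\in H^B_n(Y;\bL)$. If $\bar x$ is divisible by $\theta^{d+1}$ in $H^B_*(Y;\bS)$, then $\bar x=0$.
\end{proposition}

\begin{proof}
Regard $\bar x$ as an element of $H^B_n(Y^s;\bS)$, and put $u=\partial\bar x\in H^B_{n-1}(Y^s;\bH)$. Since $\bar x$ comes from $x$, the image of $u$ in $H^B_{n-1}(Y;\bH)$ is zero. Hence $u=\delta z$, where $z\in H^B_n(Y,Y^s;\bH)$ and $\delta$ is the boundary map of the pair.

All cells of $(Y,Y^s)$ are free. The Atiyah--Hirzebruch spectral sequence of this pair has $E^2_{s,q}=h_s(B;\pi_q\bH(1))$, which vanishes for $s>d$ by Lemma \ref{hom}. Thus $z$ has skeletal filtration at most $d$. The map $e$ is zero on $\pi_*\bH(1)$, because the double cover of a point has a section. So $e$ lowers the filtration, and $e^dz$ has filtration $0$. The map $\delta$ vanishes on filtration $0$. Therefore $e^du=0$.

Write $\bar x=\theta^ds'$ with $s'=\theta s''$. By \eqref{edt},
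\[
\partial s'=\pm e^du=0,\qquad\partial s''=\pm e\,\partial s'=0
\]
in $H^B_*(Y^s;\bH)$. Hence $s'$ and $s''$ both come from $H^B_*(Y^s;\bL)$. By Lemma \ref{minus}, their components in \eqref{loc} with $v(\tau)=-1$ vanish. A component of $s'$ with $v(\tau)=1$ is the image under $\theta$ of a component of $s''$ with $(v\chi)(\tau)=-1$. So $s'=0$, and $\bar x=0$.
\end{proof}

\section{Infinite dihedral subgroups}

For $G\subset B$ let $\bF(G)$ be the homology spectrum of $B/G\times Y$ with coefficients in $\bS$. Define $\bU$ by the natural cofibration
\[
\bF(G)\to\bS(G)\to\bU(G),
\]
and write $F_*(G)$ and $U_*(G)$ for the homotopy groups. Thus $F_*(B)=H^B_*(Y;\bS)$. Since $\bH$ is excisive, there is also an exact sequence
\begin{equation}\label{LU}
\cdots\to H^G_n(Y;\bL)\to\pi_n\bL(G)\to U_n(G)\to\cdots .
\end{equation}

In what follows ``dihedral'' means infinite dihedral. Let $\cO$ be the category of orbits $B/D$ with $D$ dihedral. By Lemma \ref{FJ}, $\bU(B)$ is the homotopy colimit of $\bU$ over the virtually cyclic orbits. The functor $\bU$ is contractible on finite groups, and on $\Z$ and $\Z\times\Z/2$ by the Shaneson--Wall splitting (see \cite{Sh} and \cite[\S12B]{Wa1}). A virtually cyclic subgroup of $B$ that contains a dihedral group is dihedral. Hence
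\begin{equation}\label{UO}
\bU(B)\simeq\hocolim_{\cO}\bU .
\end{equation}

Let $D=\langle a,b\rangle\subset B$ be dihedral. It acts on $\R$, with $a=r_0$ and $b=r_1$, where $r_m$ is the reflection in $m$. Put $D_m=\langle r_0,r_m\rangle$. Then $F_*(D)=S_*(\langle a\rangle)\oplus S_*(\langle b\rangle)$.

We recall the theorem of Cappell \cite{Ca} (see also \cite{CD} and \cite{CDK}). For each orientation character $v$, the group $L_n(D,v)$ is the direct sum of $H^D_n(\R;\LL)$ and a subgroup $\UNil_n$. For even $n$, an element of $\UNil_n$ is represented by a quadratic form with matrix
\begin{equation}\label{form}
\begin{pmatrix}\mu_1a&1\\0&\mu_2b\end{pmatrix}.
\end{equation}
Here $\mu_1,\mu_2$ are square matrices over $R=\Z$. If $\lambda_1a$ and $\lambda_2b$ are the $(-1)^{n/2}$-symmetrizations of the diagonal blocks, then $\lambda_1\lambda_2$ is nilpotent. For odd $n$ and $y\in\UNil_n$, the element $y\times S^1\in L_{n+1}(D\times\Z)$ has such a representative over $R=\Z[z,z^{-1}]$. In particular $\UNil_*$ maps isomorphically to $U_*(D)$, and the sequence
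\begin{equation}\label{ses}
0\to F_*(D)\to S_*(D)\to U_*(D)\to0
\end{equation}
is exact.

\begin{lemma}\label{unil}
Let $y\in\UNil_n$. Then $ty=0$, and the transfer of $y$ to $L_n(D_m)$ vanishes for all large odd $m$. In particular $\theta=0$ on $U_*(D)$.
\end{lemma}

\begin{proof}
The product with $S^1$ commutes with transfers. It is injective on the absolute and relative groups concerned \cite{Sh}. So we may assume that $y$ is given by \eqref{form}. All Whitehead groups that occur are zero.

Multiply the second half of the basis by $a$. The matrix becomes
\[
\begin{pmatrix}\mu_1a&a\\0&\pm\mu_2aba\end{pmatrix},
\]
and all group elements in its entries have $\chi=-1$. Such forms are the forms for the Browder--Livesay antistructure, multiplied by $a$. They represent the image of the first map of \eqref{LN} (see \cite[\S12C]{Wa1} and \cite{Ra1}). Hence $ty=0$.

Now restrict the form to $D_m$, with $m$ odd. The restricted module has one copy of the original module for each edge $[i-1,i]$, $1\le i\le m$. Let $\xi_i$ and $\eta_i$ be the coordinates on its two halves, attached to the left and right ends of the edge. The halves on one edge are paired by the identity. At an interior vertex the two adjacent halves are paired by $\pm\lambda_1$ or $\pm\lambda_2$, according to the parity of the vertex. So the restricted form is
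\[
\xi_1^*\,\mu_1r_0\,\xi_1+\sum_{i=1}^m\pm\,\xi_i^*\eta_i'\ \pm\ \eta_m^*\,\mu_2r_m\,\eta_m,
\qquad\eta'_1=\eta_1,\quad\eta'_i=\eta_i\pm\lambda_{(i)}\eta_{i-1},
\]
where $\lambda_{(i)}=\lambda_1$ for odd $i$ and $\lambda_{(i)}=\lambda_2$ for even $i$. Use the $\xi_i$ and $\eta'_i$ as coordinates. The coefficient of $\eta'_1$ in $\eta_m$ is $\pm(\lambda_1\lambda_2)^{(m-1)/2}$, which is zero for large $m$. Then the equations $\xi_1=0$ and $\eta'_2=\dots=\eta'_m=0$ define a lagrangian.
\end{proof}

Fix an odd prime $p$. Let $i\colon S_*(D_p)\to S_*(D)$ be induction and let $r$ be the transfer in the opposite direction. Put $\rho=ir$ and $N_*(D)=\ker\rho$.

\begin{lemma}\label{dec}
The map $\rho$ is idempotent and is the identity on $F_*(D)$. Induction gives an isomorphism
\[
\bigoplus_{k\ge0}N_*(D_{p^k})\cong U_*(D).
\]
\end{lemma}

\begin{proof}
The group $D_p$ acts on $D/D_p$ with one fixed point, and its other orbits have infinite cyclic stabilizers. Since $\bS(\Z)$ is contractible, base change gives $ri=1$. The conjugacy classes of involutions in $D_p$ and $D$ correspond bijectively, so $i$ maps $F_*(D_p)$ isomorphically to $F_*(D)$. This proves the first assertion and shows that $r$ preserves $F_*$.

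Iterating the splitting $S_*(D)=N_*(D)\oplus iS_*(D_p)$ gives
\[
S_*(D)=\bigoplus_{k<l}i^kN_*(D_{p^k})\ \oplus\ i^lS_*(D_{p^l}).
\]
The last summand contains $F_*(D)$, and the component of $s$ in it is $i^lr^ls$. By Lemma \ref{unil} this component lies in $F_*(D)$ for large $l$. Now apply \eqref{ses}.
\end{proof}

For a set $P$ of primes let $\cO_P\subset\cO$ consist of all objects and of the maps whose degree involves only primes in $P$. Suppose $p\notin P$. For $O=B/D$ let $O'$ be the $B$-set of pairs $(o,G)$, where $o\in O$ and $G$ has index $p$ in the stabilizer of $o$. Then $O'\cong B/D_p$. A map $O_1\to O_2$ in $\cO_P$ induces a map $O_1'\to O_2'$, which sends $G$ to the unique subgroup of index $p$ containing it. The resulting square is cartesian.

Hence $\rho$ is a natural endomorphism of the functor $\bS$ on $\cO_P$. It commutes with $\iota$ by naturality. It commutes with $t$ because both composites are given by the fibre product of the covering and the interval bundle. So $\rho$ commutes with $\theta$. Let $\bN$ be the fibre of the map from $\bS$ to the mapping telescope $\bS[\rho^{-1}]$. It is a functor on $\cO_P$, and $\pi_*\bN(D)=N_*(D)$.

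\begin{lemma}\label{kan}
The map $\hocolim_{\cO_P}\bN\to\hocolim_{\cO_{P\cup\{p\}}}\bU$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $\bU$ is the homotopy left Kan extension of $\bN$ to $\cO_{P\cup\{p\}}$. The comma category over $B/D$ is a disjoint union of categories, indexed by the $p$-part $p^k$ of the degree. A dihedral subgroup of $D$ whose index is divisible by $p^k$ acts on $D/D_{p^k}$ through a single reflection, and so has exactly one fixed point. Hence $B/D_{p^k}\to B/D$ is a terminal object of the $k$-th category. The value of the Kan extension is therefore $\bigvee_k\bN(D_{p^k})$, and Lemma \ref{dec} applies.
\end{proof}

Write $\cO_2$ for $\cO_{\{2\}}$.

\begin{lemma}\label{dim}
For every functor $M$ from $\cO_2$ to abelian groups, $H_s(\cO_2;M)=0$ for $s>d$.
\end{lemma}

\begin{proof}
For a dihedral subgroup $D$ let $W_D$ be its normalizer modulo $D$, and let $C_D$ be its centralizer. The finite subgroups of $B$ have order at most $2$, so $C_D$ is torsion-free. Since $(C_D\cap A)\times\Z\subset A$, Serre's theorem gives $\cd C_D\le d-1$. The group $W_D$ acts on the set $I_D$ of the two dihedral subgroups of index $2$ in $D$. The kernel of this action is $C_D$, because $D$ has trivial centre and its outer automorphism interchanges the two subgroups. The set $J_D$ of involutions in $W_D$ is the set of subgroups of $B$ containing $D$ with index $2$. All these subgroups are dihedral.

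For an object $B/D_0$, form the graph whose vertices are the dihedral subgroups containing $D_0$ with index a power of $2$. Its directed edges are the inclusions of index $2$. The subgroups between $D_0$ and a given vertex form a chain, so the graph is a tree. The vertices are the isomorphism classes of maps out of $B/D_0$, so the tree is a contravariant functor on $\cO_2$.

For a $W_D$-module $X$ put $P_D(X)=\Z[\Mor(-,B/D)]\otimes_{W_D}X$. The chain complex of the tree is a resolution of the constant functor,
\[
0\to\bigoplus_{(D)}P_D(\Z[J_D])\xrightarrow{\ \partial_1-\partial_0\ }\bigoplus_{(D)}P_D(\Z)\to\underline{\Z}\to0 .
\]
The sums run over conjugacy classes, and $\partial_0$ and $\partial_1$ give the initial and terminal vertex. The group $W_D$ acts freely on each set $\Mor(O,B/D)$. For a permutation module $X$ we therefore have $\operatorname{Tor}^{\cO_2}_s(P_D(X),M)=H_s(W_D;X\otimes M_D)$, where $M_D=M(B/D)$. We obtain a long exact sequence containing
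\[
\bigoplus_{(D)}H_s(W_D;\Z[J_D]\otimes M_D)\xrightarrow{\ \partial_1-\partial_0\ }\bigoplus_{(D)}H_s(W_D;M_D)\to H_s(\cO_2;M).
\]

An edge marks an element of $I_D$ at its terminal vertex $D$. Thus $\partial_1$ factors through $\bigoplus P_D(\Z[I_D])$. The group $H_s(W_D;\Z[I_D]\otimes M_D)$ is a sum of homology groups of $C_D$, so it vanishes for $s\ge d$. Hence $\partial_1=0$ for $s\ge d$. The map $\partial_0$ is the sum of the first maps of \eqref{les} for $Q=W_D$. By Lemma \ref{hom} with $c=d-1$, it is injective for $s\ge d$ and surjective for $s>d$. The lemma follows.
\end{proof}

The first assertion of the next proposition is a case of a splitting theorem of Bartels \cite{Ba}. It comes out of the proof of the second.

\begin{proposition}\label{dih}
The map $F_*(B)\to S_*(B)$ is injective, and
\[
\theta^{d+1}S_*(B)=\theta^{d+1}F_*(B).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{kan}, the map $\hocolim_{\cO_P}\bU\to\hocolim_{\cO_{P\cup\{p\}}}\bU$ is onto on homotopy groups for every odd $p\notin P$. The category $\cO$ is the union of the $\cO_P$ with $P$ finite. By \eqref{UO}, the group $\pi_*\hocolim_{\cO_{\{2,3\}}}\bU$ therefore maps onto $U_*(B)$.

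Now take $P=\{2\}$ and $p=3$, and put $\Omega=\pi_*\hocolim_{\cO_2}\bS$. Let $T\subset\Omega$ consist of the elements killed by a power of $\rho$. It contains the image of $\pi_*\hocolim_{\cO_2}\bN$. By Lemma \ref{kan} and the previous paragraph, the composite $T\to S_*(B)\to U_*(B)$ is onto. Hence $F_*(B)\to S_*(B)$ is injective, and $S_*(B)$ is the sum of $F_*(B)$ and the image of $T$.

It remains to show that $\theta^{d+1}T=0$. For dihedral $D$, the subgroup $\theta N_*(D)$ lies in $N_*(D)$, because $\theta$ commutes with $\rho$. It also lies in $F_*(D)$, by Lemma \ref{unil}. These two subgroups intersect trivially by Lemma \ref{dec}, so $\theta(1-\rho)=0$ on $S_*(D)$. Thus $\theta(1-\rho)$ acts as zero on the spectral sequence
\[
H_s(\cO_2;S_q)\Longrightarrow\Omega_{s+q},
\]
and it lowers the corresponding filtration of $\Omega$. By Lemma \ref{dim}, every element of $\Omega$ has filtration at most $d$. Therefore $\theta^{d+1}(1-\rho)^{d+1}=0$ on $\Omega$. As $1-\rho$ is invertible on $T$, the claim follows.
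\end{proof}

\section{Application to the closed manifold surgery problem}

\begin{theorem}\label{main}
Let $B$ be a finitely presented Farrell--Jones group with any orientation character. Let $A\subset B$ be a torsion-free subgroup of index $2$ with $\cd A=d<\infty$. For $x\in L_n(B)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $x$ is realized by a normal map of closed manifolds;
\item[(ii)] $x\in\im\phi_j$ for every sequence of subgroups of index $2$ and every $j$;
\item[(iii)] $x\in\im\phi_{d+1}$ for the constant sequence $(A,A,\dots)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) implies (ii) by \cite[Theorem 4.4]{JMR}, and (ii) implies (iii). Assume (iii). By \eqref{div} and Proposition \ref{dih}, $\bar x=\theta^{d+1}s$ with $s\in F_*(B)$. In particular $x$ maps to zero in $U_n(B)$. By \eqref{LU} it is the image of some $x'\in H^B_n(Y;\bL)$. Since $F_*(B)\to S_*(B)$ is injective, $\bar x'=\theta^{d+1}s$ in $F_*(B)$. Proposition \ref{fin} gives $\bar x'=0$, and hence $\bar x=0$. So $x$ lies in the image of assembly, and Proposition \ref{closed} gives (i).
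\end{proof}

\begin{remark}
Some hypothesis of Farrell--Jones type is unavoidable. For $B=A\times\Z/2$, every element induced from $A$ satisfies (iii). By projection to $A$, the implication from (iii) to (i) forces the assembly map of $A$ to be onto.
\end{remark}

We show next that the number $d+1$ is optimal.

\begin{theorem}\label{sharp}
Let $d\ge0$ and $B=\Z^d\rtimes\Z/2$, where $\Z/2$ acts by $-1$. Put $A=\Z^d$ and $w=\chi^d$. For the constant sequence, some $x\in L_d(B)$ lies in $\im\phi_d$ and is not realizable. Its $(d+1)$-st Browder--Livesay invariant is nontrivial.
\end{theorem}

\begin{proof}
The signatures at the two characters, divided by $8$, identify $L_0(\Z/2)$ with $\Z\oplus\Z$ \cite[\S13A]{Wa1}. The transfer to $L_0(1)=\Z$ is their sum. Choose $\sigma\in L_0(\Z/2)$ whose transfer $\sigma^!$ is a generator. Realize $\sigma$ by a normal map $f\colon M\to N$ of compact oriented $8$-manifolds, with $\pi_1N=\Z/2$, which is a homotopy equivalence on the boundary. Torsions play no role below, since $\Wh(B)=0$.

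Let $\Z/2$ act on $T^d\subset\mathbb C^d$ by conjugation, so that $K(B,1)=S^\infty\times_{\Z/2}T^d$. Let $Q_i\subset T^d$ be the set where $z_1,\dots,z_i$ are real, oriented as the boundary of $Q_{i-1}\cap\{\im z_i\ge0\}$. The normal map
\[
\widetilde M\times_{\Z/2}Q_i\to\widetilde N\times_{\Z/2}Q_i
\]
has an obstruction $x_i\in L_{d-i}(B,w\chi^i)$. The submanifold $Q_i$ is the regular zero set of the odd function $\im z_i$ on $Q_{i-1}$. So the $(i-1)$-st normal map is the union of the interval bundle of $\chi$ over the $i$-th and a part that lifts to $K(A,1)$. Hence $\iota x_{i-1}=tx_i$, up to a sign which we absorb in $x_i$. By Proposition \ref{chain}, $x=x_0$ lies in $\im\phi_d$.

Let $\beta\colon L_d(\Z^d)\to L_0(1)$ be the iterated splitting map of \cite{Sh}. For a normal map of closed manifolds over $T^d$, it gives the obstruction of the transverse preimage of a point. The transfer of $x$ to $A$ is $x^!=\sigma^!\times T^d$, so $\beta(x^!)=\pm1$.

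Suppose that $x$ is realized by closed manifolds, of large dimension. Make the normal map transverse to the section of $S^\infty\times_{\Z/2}T^d$ given by a fixed point. The preimage is a normal map of closed manifolds with orientation character $w\chi^d=1$. The number $\beta(x^!)$ is the simply connected obstruction of its double cover. This number is even, because the signature is multiplicative in finite covers \cite[\S13B]{Wa1}. This contradiction shows that $x$ is not realizable. By Theorem \ref{main}, $x\notin\im\phi_{d+1}$.
\end{proof}

The hypothesis on the index cannot be relaxed, even if all sequences $\mathcal A$ are allowed.

\begin{theorem}\label{counter}
There is a CAT(0) group $B$, with $w=1$, having exactly three subgroups of index $2$, whose intersection is torsion-free and of finite cohomological dimension. There is an element $x\in L_2(B)$ which is induced from each of the three subgroups and is not realizable. It lies in $\im\phi_j$ for all $\mathcal A$ and all $j$.
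\end{theorem}

\begin{proof}
Let $G\cong\Z/2\times\Z/2$ be the group of diagonal matrices in $SO(3)$, with subgroups $G_1,G_2,G_3$ of order $2$. Let $\pi$ be the fundamental group of a closed hyperbolic integral homology $3$-sphere, and let $1\ne\gamma\in\pi$. The group $\Pi=\pi\times\pi\times\pi$ is perfect and contains $\Z^3=\langle\gamma\rangle^3$. For $H\subset G$ put
\[
B_H=(\Z^3\rtimes H)*_{\Z^3}\Pi,\qquad B=B_G .
\]
Gluing $\R^3$ to the product of three axes of $\gamma$ shows that $B$ is a CAT(0) group \cite[II.11.18]{BH}. Every homomorphism $B\to\Z/2$ kills $\Pi$, so it factors through $G$. The three subgroups of index $2$ are thus the preimages $A_i\supset B_{G_i}$ of the $G_i$. Their intersection is torsion-free, since finite subgroups of $B$ are conjugate into $\Z^3\rtimes G$. It acts freely on a finite-dimensional contractible space, so it has finite dimension.

Let $\mathbb K_H$ be the spectrum with homotopy groups $H^H_*(T^3;\LL)=H_*^{\Z^3\rtimes H}(\R^3;\LL)$. Let $\kappa\in L_2(1)$ be the Kervaire element, and put $y=[T^3]\wedge\kappa\in\pi_5\mathbb K_1$. Here $[T^3]$ is the product of the reduced stable fundamental classes of the three circles. A homology $3$-sphere is stably $S^3$, so the circle $\gamma$ is stably null-homotopic. Hence $y$ maps to zero in $L_5(\Pi)$.

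We make two computations. They use the groups $L_q(1)$ and $L_q(\Z/2)$ from \cite[\S13A]{Wa1}, and the equality $L_2(G)=\{0,\kappa\}$ from \cite[Theorem 3.3.2]{Wa2}.

(a) \emph{The image of $y$ in $\pi_5\mathbb K_{G_i}$ is zero.} The group $G_i$ acts trivially on one circle and by $-1$ on the complementary torus $T^2$. It suffices to show that the image $y'$ of $[T^2]\wedge\kappa$ in $H_4^{\Z/2}(T^2;\LL)$ vanishes. Consider the Atiyah--Hirzebruch spectral sequence. The cells of dimensions $1$ and $2$ are free, so $E^2_{1,3}=E^2_{2,3}=0$. The component of $y'$ in $E^2_{2,2}$ is zero, because $T^2\to T^2/G_i$ has degree $2$. So $y'$ lies in
\[
E^\infty_{0,4}=E^2_{0,4}=L_0(1)\oplus\bigl(L_0(\Z/2)/L_0(1)\bigr)^4\cong\Z^5 .
\]
As $2y'=0$, we get $y'=0$.

(b) \emph{The group $\pi_6\mathbb K_G$ is generated by the image of $\kappa\in L_6(1)$.} The cells of dimensions $2$ and $3$ are free, and the edges have stabilizers of order at most $2$. Since $L_3(1)=L_1(1)=L_1(\Z/2)=0$, we have $E^2_{3,3}=E^2_{1,5}=0$. The projections $L_0(H)\to L_0(1)$ give a chain map which is bijective in degrees $2$ and $3$. It embeds $E^2_{2,4}$ in $H_2(T^3/G;\Z)$. The quotient $T^3/G$ is a closed oriented $3$-manifold with $H^1(T^3/G;\mathbb Q)=H^1(T^3;\mathbb Q)^G=0$, so $H_2(T^3/G;\Z)=0$. Finally, $E^2_{0,6}$ is generated by $\kappa$.

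Let $\mathbb P_H$ be the homotopy pushout of $\mathbb K_H\leftarrow\mathbb K_1\to\LL(\Pi)$. It maps to $\LL(B_H)$, and there is a Mayer--Vietoris sequence
\[
\pi_6\mathbb K_H\oplus L_6(\Pi)\to\pi_6\mathbb P_H\xrightarrow{\ \delta\ }\pi_5\mathbb K_1\to\pi_5\mathbb K_H\oplus L_5(\Pi).
\]
By (a) there are $\zeta_i\in\pi_6\mathbb P_{G_i}$ with $\delta\zeta_i=y$. By (b), their images in $\pi_6\mathbb P_G$ differ by elements from $L_6(\Pi)$. Let $x\in L_6(B)=L_2(B)$ be the image of $\zeta_1$. Since $\Pi\subset A_i$, the element $x$ is induced from each $A_i$. So $\iota x=0$ for each of them, and Proposition \ref{chain} applies to $x,0,0,\dots$ for every sequence $\mathcal A$.

Since $\widetilde K_0(\Z[\Z^3])=0$, Cappell's theorem \cite{Ca} gives a boundary map $L_6(B)\to L_5(\Z^3)$ for the amalgamated product. It is compatible with the Mayer--Vietoris boundary maps of $\mathbb P_G$ and of homology. It takes $x$ to $\alpha(y)$, where $\alpha\colon H_5(T^3;\LL(1))\to L_5(\Z^3)$ is an isomorphism \cite{Sh}. If $x$ were in the image of assembly, then $y$ would be the boundary of a class in $H_6(K(B,1);\LL(1))$. It would then vanish in $H_5(EG\times_GT^3;\LL(1))$.

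But the Kervaire class $\LL(1)\to\Sigma^2H\Z/2$ \cite{TW} takes $y$ to the class of the fibre in $H_3(EG\times_GT^3;\Z/2)$. That class is nonzero, since the Thom class of the section given by a fixed point has value $1$ on it. So $x$ is not realizable.
\end{proof}

\begin{corollary}\label{dich}
For a finite group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $C_n(B)=\bigcap_{\mathcal A,j}\im\phi_j$ for all $n$, all $w$, and all finitely presented Farrell--Jones groups $B$ having a torsion-free normal subgroup of finite cohomological dimension with quotient $G$;
\item[(ii)] $|G|\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
If $G=1$, the assembly map is an isomorphism. If $|G|=2$, apply Theorem \ref{main}.

Suppose that $G\cong(\Z/2)^k$ with $k\ge2$. Take the group $B$ and the element $x$ of Theorem \ref{counter}. The image of $x$ in the Wall group of $B\times(\Z/2)^{k-2}$ is induced from every subgroup of index $2$. It is not realizable, as projection to $B$ shows.

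In the remaining case $g^2\ne1$ for some $g\in G$. Take $B=G$ and $w=1$. A subgroup $C\subset\langle g^2\rangle$ of prime order lies in every subgroup of index $2$. The multisignatures of $L_0(C)$ have finite index in the real representation ring \cite[\S13A]{Wa1}. So some element of $L_0(C)$ has signature zero, while its transfer to the trivial group has nonzero signature. The induced element of $L_0(G)$ has the same two properties, so it is not realizable, by multiplicativity of the signature. It lies in every $\im\phi_j$ by Proposition \ref{chain}.
\end{proof}

\end{document}
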